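# A Variational Principle for Characters of Simple Vertex Superalgebras, with Applications to $\mathcal W$-Algebras and Kazama–Suzuki Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple, self-dual, strongly finitely generated vertex superalgebra $V$ of CFT type is the unique minimizer of the character among all its degenerations. Hence every homomorphism $V\to U$ into a positively graded vertex superalgebra, whether or not it preserves weights, forces $\chi_V(q)\le\chi_U(q)$ for $0<q<1$, with equality only if $U\cong V$. At each point of the associated variety there is a unique minimizing degeneration, and its character agrees with $\chi_V$ up to a factor polynomial in $1/(1-q)$. As applications, we compare the characters of simple affine $\mathcal W$-superalgebras along the closure order at every non-critical level, and we obtain a necessary condition for Kazama–Suzuki duality.

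## 1 Introduction

**Dualities and realizations.** Simple vertex algebras are often studied by embedding them into better understood ones. Examples are free field realizations, inverse Hamiltonian reduction [A] and Kazama–Suzuki duality [FST, CGN]. Adamović and Kontrec [AK] determined all Kazama–Suzuki dualities between $\mathcal W_k(\mathfrak{sl}_4,f_{\rm sub})$ and the $N=2$ superconformal algebra, and asked how such dualities can be found and classified in general. Their necessary conditions use the special structure of these two families.

This paper gives a sharp numerical condition which applies to all such embeddings. It requires no compatibility with conformal weights, and it applies equally to realizations by formal power series. Both cases are covered by the following notion.

A *degeneration* of a vertex superalgebra $V$ is a decreasing family $F=(F^d)_{d\in\mathbb R}$ of subspaces of finite codimension, with $F^d=\bigcap_{e<d}F^e$, such that
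$$F^0=V,\qquad \dim V/F^{>0}=1,\qquad (F^d)_{(n)}F^e\subset F^{d+e-n-1}\quad(n\in\mathbb Z).$$
Then $\operatorname{gr}_FV=\bigoplus_dF^d/F^{>d}$ is a positively graded vertex superalgebra. We write $\chi_F$ for its character.

We call $V$ *self-dual* if it is a simple Möbius vertex superalgebra of CFT type with $L_1V_1=0$ (cf. Section 2.2). This includes all simple self-contragredient vertex operator superalgebras of CFT type.

**Theorem 1.1.** *Let $V$ be self-dual and strongly generated by finitely many homogeneous vectors of positive weights $\Delta_i$. Let $F$ be a degeneration of $V$ and let $0<q<1$.*

1. *We have $\chi_V(q)\le\chi_F(q)$.*
2. *Equality holds if and only if some automorphism of $V$ maps $V_{\ge d}$ onto $F^d$ for all $d$.*
3. *Let $N_0$ and $N_1$ be the sums of $\lfloor\Delta_i\rfloor$ over the even and the odd generators. If $F^{>0}=F^{1/2}$, then*
$$\chi_F(q)\le 2^{N_1}(1-q^{1/2})^{-N_0}\chi_V(q).$$

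No rationality, $C_2$-cofiniteness, quasi-lisse or unitarity assumption is made.

**Corollary 1.2.** *Let $V$ be as above and let $U$ be positively graded. If there is any homomorphism $V\to U$, then $\chi_V(q)\le\chi_U(q)$ for all $0<q<1$. Equality at one value of $q$ implies $U\cong V$ as graded vertex superalgebras. In particular, two strongly finitely generated self-dual vertex superalgebras which embed into each other are isomorphic.*

**Degenerations at a point of the associated variety.** Every degeneration is *centered* at a point of the associated variety $X_V$, namely the functional $V\to V/F^{>0}=\mathbb C$. Conversely, the two-point functions at $x\in X_V$ define a degeneration $G_x$ whose associated graded algebra $V_x$ is self-dual (cf. Section 2.5). We show that $G_x$ solves a minimization problem.

**Theorem 1.3.** *Let $V$ be any strongly finitely generated vertex superalgebra and let $0<q<1$.*

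1. *Every degeneration $F$ centered at $x$ satisfies $\chi_{V_x}(q)\le\chi_F(q)$. The following are equivalent: equality holds; $\operatorname{gr}_FV$ is self-dual; $F=G_x$.*
2. *If the series $\chi_{V_x}$ is the same for all $x$ in a subset $Y\subset X_V$, then $\chi_{V_y}(q)\le\chi_{V_x}(q)$ for all $x\in Y$ and $y\in\overline Y$.*

Let $(t_0|t_1)$ be the dimension of the Zariski tangent space of the associated scheme at $x$, and let $(r_0|r_1)$ be the rank of the Poisson bracket there.

**Corollary 1.4.** *For $V$ as in Theorem 1.1 and every $x\in X_V$,*
$$r_0+\tfrac12r_1\ \le\ c_{\rm eff}(V_x)=c_{\rm eff}(V)\ \le\ t_0+\tfrac12t_1 .$$

Thus the effective central charge can be read off at any point of any component of $X_V$. This constrains different components against each other, in the direction of the equidimensionality conjecture of [AM]. We do not prove that conjecture, nor that $V_x$ is always strongly finitely generated.

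**$\mathcal W$-superalgebras and Kazama–Suzuki duality.** Let $\mathfrak g$ be a simple Lie algebra or a basic classical simple Lie superalgebra. For $\xi\in\mathfrak g_{\bar0}$, let $\mathbb O_\xi$ be its adjoint orbit, let $(m_0|m_1)=\dim\mathfrak g/\mathfrak g^\xi$, and put
$$\sigma_\xi(q)=\prod_{n\ge1}\frac{(1+q^{n-1/2})^{m_1}}{(1-q^{n-1/2})^{m_0}},\qquad \delta(\xi)=m_0+\tfrac12m_1 .$$

**Theorem 1.5.** *Let $k\ne-h^\vee$, and let $f,f'\in\mathfrak g_{\bar0}$ be nilpotent with $f\in\overline{\mathbb O}_{f'}$. With the Dynkin gradings, the simple $\mathcal W$-superalgebras satisfy*
$$\sigma_f(q)\,\chi_{\mathcal W_k(\mathfrak g,f)}(q)\ \le\ \sigma_{f'}(q)\,\chi_{\mathcal W_k(\mathfrak g,f')}(q)\qquad(0<q<1).$$
*If $\mathbb O_{f'}$ meets the associated variety of $\mathcal W_k(\mathfrak g,f)$, then the right side divided by the left side is bounded by a polynomial in $1/(1-q)$, and*
$$c_{\rm eff}(\mathcal W_k(\mathfrak g,f))+\delta(f)=c_{\rm eff}(\mathcal W_k(\mathfrak g,f'))+\delta(f').$$

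This includes the levels at which the reduction of $L_k(\mathfrak g)$ vanishes. In Section 6 we derive a character bound for arbitrary Kazama–Suzuki duals. We also show that the Kazama–Suzuki coset commutes with $V\mapsto V_x$ at points fixed by the current.

**Relation to earlier work.** A filtration at a closed point of $X_V$ is constructed in [Z, Section 3], from the same pairings and by an $\mathfrak{sl}_2$ argument. We claim no novelty for that construction. Appendix A proves it in the form needed here, and the new results are the inequalities and their equality cases.

Moriwaki [M] proved that a simple vertex algebra has at most one self-dual vertex operator algebra structure of CFT type, up to isomorphism. At the level of gradings, Corollary 1.2 extends this from isomorphisms to mutual embeddings. The idea that a point of $X_V$ determines an "infrared" vertex algebra comes from physics [BMR]. For Lie algebras at admissible levels, the growth of the reductions of $L_k(\mathfrak g)$ is known from character formulas [AEM]. Our statements are modelled on volume minimization for singularities [MSY, XZ, BL], although no result of that theory is used.

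**Setup.**

- We work over $\mathbb C$, and subspaces are graded by parity. Homomorphisms are even and preserve the vacuum, but need not preserve weights.
- We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$, and $\partial$ for the translation operator.
- A vertex superalgebra $U=\bigoplus_{d\ge0}U_d$ with real weights is *positively graded* if $U_0=\mathbb C\mathbf 1$ and every $U_{\le d}$ is finite-dimensional. Its *vertex* $0\in X_U$ is the projection onto $U_0$.
- We put $\chi_U(q)=\sum_d\dim U_d\,q^d\in[1,\infty]$ and $c_{\rm eff}(U)=\limsup_{t\to0^+}\frac{6t}{\pi^2}\log\chi_U(e^{-t})$.
- $M(1)$ is the rank one Heisenberg vertex algebra of nonzero level, and $\mathcal F_1$ is the lattice vertex superalgebra of $\mathbb Z\varphi$, where $\langle\varphi,\varphi\rangle=1$.

## 2 Preliminaries

### 2.1 Points and pairings

The closed points of $X_V=\operatorname{Specm}V/C_2(V)$ are the even functionals $x$ on $V$ with
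$$x(\mathbf 1)=1,\qquad x(a_{(-n-1)}b)=\delta_{n,0}\,x(a)x(b)\quad(n\ge0).$$
Put $\mathfrak m=\ker x$ and
$$B_x(a,b)=\sum_{n\ge0}x(a_{(n)}b)\frac{\lambda^n}{n!}\in\mathbb C[\lambda].$$
The vacuum pairs trivially. Since $x\partial=0$, we have
$$B_x(\partial a,b)=-\lambda B_x(a,b)=-B_x(a,\partial b),\qquad B_x(b,a)(\lambda)=\pm B_x(a,b)(-\lambda).$$

Let $\operatorname{ord}$ denote the order of vanishing at $\lambda=0$. If $F$ is centered at $x$, then
$$\operatorname{ord}B_x(a,b)\ge d+e-1\qquad(a\in F^d,\ b\in F^e).\tag{2.1}$$
We also have
$$\chi_F(q)=-\log q\int_0^\infty\dim(V/F^s)\,q^s\,ds.$$
So enlarging the spaces $F^d$ decreases the character, strictly if the character is finite.

### 2.2 Self-dual vertex superalgebras

A *Möbius vertex superalgebra of CFT type* is a positively graded $W$ with weights in $\frac12\mathbb Z$, together with an operator $L_1$ which extends $\partial$ and the grading to an action of $\mathfrak{sl}_2$ under which the fields are covariant [K]. Weight and parity need not be related.

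Suppose $L_1W_1=0$. Then $W_{>0}$ is a free $\mathbb C[\partial]$-module on quasi-primary vectors. Let $d_1\le d_2\le\cdots$ be their weights; finite sequences of weights are always extended by $\infty$. Then
$$\chi_W(q)=1+\frac1{1-q}\sum_iq^{d_i}.\tag{2.2}$$
Quasi-primary vectors of different weights are orthogonal for $B_0$. On those of weight $d$, the pairing $B_0$ is $\lambda^{2d-1}$ times a bilinear form.

The algebra $W$ is simple exactly when all these forms are nondegenerate, because the radical of the invariant form is the maximal ideal (cf. [L]). In that case we call $W$ self-dual. Tensor products of self-dual algebras are self-dual.

### 2.3 Free fields

For a finite-dimensional superspace $E$ with an even nondegenerate super-skew form, let $\mathcal S(E)$ be the algebra generated by $E$ in weight $\frac12$ with $[a_\lambda b]=(a,b)\mathbf 1$. It is self-dual.

If $E$ is a nondegenerate subspace of $W_{1/2}$ in a positively graded $W$, then
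$$W=\mathcal S(E)\otimes\operatorname{Com}(\mathcal S(E),W),$$
and every $\mathcal S(E)$-submodule of $W$ has the form $\mathcal S(E)\otimes Z$. This is the Goddard–Schwimmer factorization [GS], a consequence of the Stone–von Neumann theorem.

### 2.4 The adic degeneration

Let $V$ be strongly generated by finitely many $a^i$, and let $x\in X_V$. Let $A^d$ be the span of the words
$$b^1_{(-j_1-1)}\cdots b^s_{(-j_s-1)}\mathbf 1,\qquad b^l\in\mathfrak m,\quad j_l\ge0,\quad \sum_l\left(j_l+\tfrac12\right)\ge d .$$

**Lemma 2.1.** *$A$ is a degeneration centered at $x$. It is contained in every degeneration $F$ with $F^{1/2}=\mathfrak m$. The algebra $\operatorname{gr}_AV$ is strongly generated by the cotangent space $T_x^*=\mathfrak m/A^1$, whose negative modes supercommute.*

*Proof.* We claim that $b_{(n)}A^d\subset A^{d-n-1/2}$ for $b\in\mathfrak m$. For $n<0$ this is the definition. For $n\ge0$ use induction on the length of a word and
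$$[b_{(n)},c_{(-j-1)}]=\sum_{l\ge0}\binom nl(b_{(l)}c)_{(n-j-1-l)}.$$
The $\mathfrak m$-component of $b_{(l)}c$ raises the filtration by at least $j-n+\frac12$. Its vacuum component contributes only when $j-n=-l\le0$. Both therefore give the required shift $j-n$.

The formula for the modes of a normally ordered product now gives $(A^d)_{(n)}A^e\subset A^{d+e-n-1}$, again by induction on length. The space $T_x^*$ is spanned by the vectors $a^i-x(a^i)\mathbf 1$, so all $A^d$ have finite codimension. Its $\lambda$-brackets in $\operatorname{gr}_AV$ are constants for weight reasons. The remaining assertions follow from the definition. ∎

### 2.5 The self-dual degeneration

Put $\mathfrak j^m=V$ for $m\le0$. For integers $m\ge1$ and for $d\in\frac12\mathbb Z$, put
$$\mathfrak j^m=\{a\in\mathfrak m\mid \operatorname{ord}B_x(a,b)\ge m-1\text{ for all }b\in V\},\qquad G_x^d=\sum_{k\ge0}\partial^k\,\mathfrak j^{2d-2k}.$$
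Other real indices are rounded up to $\frac12\mathbb Z$. The following statement (cf. [Z]) is proved in Appendix A.

**Proposition 2.2.** *If $V$ is strongly finitely generated, then $G_x$ is a degeneration with $G_x^{1/2}=\mathfrak m$, and $V_x=\operatorname{gr}_{G_x}V$ is self-dual.*

By Lemma 2.1, $\chi_{V_x}(q)\le\chi_A(q)<\infty$. The space $E_x=(V_x)_{1/2}=\mathfrak m/\mathfrak j^2$ is the quotient of $T_x^*$ by the kernel of the Poisson form. We write
$$V_x=\mathcal S(E_x)\otimes\mathcal R(V,x).\tag{2.3}$$

## 3 The minimizing degeneration at a point

In this section $V$ is strongly finitely generated. We express $\chi_{V_x}$ through orders of Gram determinants, which do not depend on any filtration.

### 3.1 Orders of Gram determinants

Define
$$\nu_N(x)=\min\ \operatorname{ord}\det\bigl(B_x(u_i,v_j)\bigr)_{i,j=1}^N ,$$
where the minimum is over all $u_i,v_j\in V$.

Let $F$ be centered at $x$. For $a\in\mathfrak m$ put $w(a)=\sup\{d\mid a\in F^d\}$ and
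$$\tilde w(a)=\lim_{k\to\infty}\bigl(w(\partial^ka)-k\bigr)\ge w(a).$$
The limit exists in $(0,\infty]$ because the sequence is nondecreasing.

For $d>0$, the spaces $\tilde F^d=\{a\in\mathfrak m\mid\tilde w(a)\ge d\}$ contain $F^d$ and still satisfy (2.1). Since $\tilde w(\partial a)=\tilde w(a)+1$, the graded $\mathbb C[\partial]$-module $\operatorname{gr}_{\tilde F}\mathfrak m$ is torsion free, hence free. Choose lifts $a_1,a_2,\ldots$ of a homogeneous basis, with weights $e_1\le e_2\le\cdots$. Then
$$\chi_F(q)\ge1+\frac1{1-q}\sum_iq^{e_i}.\tag{3.1}$$

**Lemma 3.1.** *We have $\nu_N(x)\ge\sum_{i\le N}(2e_i-1)$.*

1. *If $\operatorname{gr}_FV$ is self-dual, equality holds for all $N$.*
2. *If equality holds and $e_N<e_{N+1}$, the Gram determinant of $a_1,\ldots,a_N$ has order $\nu_N(x)$.*

*Proof.* For every $M>0$ we have $V=\mathbb C\mathbf 1+\sum_i\mathbb C[\partial]a_i+\tilde F^M$. Up to terms of order at least $M-1$, every Gram determinant is therefore a $\mathbb C[\lambda]$-combination of minors of $(B_x(a_i,a_j))$. By (2.1), the minor with rows $I$ and columns $I'$ has order at least
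$$\sum_{i\in I}e_i+\sum_{j\in I'}e_j-N.$$
Letting $M\to\infty$ proves the inequality. If $e_N<e_{N+1}$, only $I=I'=\{1,\ldots,N\}$ can attain the bound, which proves (2).

If $\operatorname{gr}_FV$ is self-dual, then $\tilde w=w$, and we may take the symbols of the $a_i$ to be quasi-primary. The coefficients of $\lambda^{e_i+e_j-1}$ in $B_x(a_i,a_j)$ then form a block diagonal matrix with invertible blocks. The first $N$ rows, together with suitable columns of the same weights, attain the bound. ∎

Let $d_1(x)\le d_2(x)\le\cdots$ be the quasi-primary weights of $V_x$. Taking $F=G_x$ gives
$$\nu_N(x)=\sum_{i\le N}\bigl(2d_i(x)-1\bigr).\tag{3.2}$$

We need the classical weak majorization inequality, with its equality case.

**Lemma 3.2.** *Let $(d_i)$ and $(e_i)$ be nondecreasing sequences in $(0,\infty]$ with $\sum_{i\le N}e_i\le\sum_{i\le N}d_i$ for all $N$. Then $\sum q^{d_i}\le\sum q^{e_i}$. If these sums are finite and equal, the sequences coincide.*

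*Proof.* For finite $d_i$ write
$$q^{e_i}-q^{d_i}=c_i(d_i-e_i)+\rho_i,\qquad c_i=-q^{d_i}\log q.$$
By strict convexity $\rho_i\ge0$, with equality only if $e_i=d_i$. The $c_i$ are positive and nonincreasing, so summation by parts gives $\sum_{i\le N}c_i(d_i-e_i)\ge0$. Hence
$$\sum q^{e_i}\ge\sum q^{d_i}+\sum_{d_i<\infty}\rho_i+\sum_{d_i=\infty}q^{e_i}.\qquad ∎$$

**Lemma 3.3.** *Suppose that $d=d_{N+1}(x)$ is finite and that the Gram determinant $D$ of $a_1,\ldots,a_N\in\mathfrak m$ has order $\nu_N(x)$. For $a\in\mathfrak m$, let $D_i$ be obtained from $D$ by replacing $a_i$ with $a$ in the $i$-th row. Then $D_i/D\in\mathbb C[[\lambda]]$. If $p_i$ is its truncation modulo $\lambda^{2d}$, then*
$$a-\sum_ip_i(-\partial)a_i\in\mathfrak j^{2d}.$$

*Proof.* The first assertion holds because $\operatorname{ord}D_i\ge\nu_N(x)$. For $b\in V$, Cramer's rule gives
$$B_x(a,b)-\sum_i\frac{D_i}{D}B_x(a_i,b)=\frac{D'}{D},$$
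where $D'$ is the Gram determinant with rows $a_1,\ldots,a_N,a$ and columns $a_1,\ldots,a_N,b$. The right side has order at least $\nu_{N+1}(x)-\nu_N(x)=2d-1$. ∎

### 3.2 Proof of Theorem 1.3

(1) Lemma 3.1 and (3.2) give $\sum_{i\le N}e_i\le\sum_{i\le N}d_i(x)$. The inequality follows from Lemma 3.2, (2.2) and (3.1).

If $F=G_x$, then $\operatorname{gr}_FV$ is self-dual. If $\operatorname{gr}_FV$ is self-dual, Lemma 3.1(1) gives $e_i=d_i(x)$, so the characters agree.

Now suppose $\chi_F(q)=\chi_{V_x}(q)$. Then $e_i=d_i(x)$ for all $i$, by Lemma 3.2. We show by induction that $a_l\in G_x^{e_l}$.

Let $N$ be the number of indices with $e_i<e_l$. By Lemma 3.1(2), Lemma 3.3 applies to $a=a_l$. By (2.1), $\operatorname{ord}(D_i/D)\ge e_l-e_i$. The induction hypothesis gives $p_i(-\partial)a_i\in G_x^{e_l}$, and $\mathfrak j^{2e_l}\subset G_x^{e_l}$. Hence $a_l\in G_x^{e_l}$.

Since also $\tilde F^M\subset\mathfrak j^M$ for positive integers $M$, we obtain $F^d\subset\tilde F^d\subset G_x^d$ for $d>0$. Equality of the characters forces $F=G_x$.

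(2) The coefficients of a Gram determinant are regular functions on $X_V$. Hence $\{x\mid\nu_N(x)\ge n\}$ is closed for each $n$. By (3.2), $\nu_N$ is constant on $Y$, so $\nu_N(y)\ge\nu_N(x)$ for all $N$. Apply Lemma 3.2. ∎

**Corollary 3.4.** *Let $U,V$ be strongly finitely generated.*

1. *We have $(U\otimes V)_{y\otimes x}\cong U_y\otimes V_x$.*
2. *Let $\iota\colon U\to V$ be a homomorphism and $y=x\circ\iota$. If $T_y^*\to T_x^*$ is onto, then $U_y\cong V_x$.*

*Proof.* For (1), the product filtration has self-dual associated graded algebra. For (2), Lemma 2.1 gives $V=\iota(U)+A^d=\iota(U)+G_x^d$ for every $d$. So the degeneration $\iota^{-1}(G_x)$ has associated graded algebra $V_x$. In both cases apply Theorem 1.3(1). ∎

## 4 Comparison with the character of $V$

In this section we prove Theorem 1.1. Let $F$ be centered at $x$.

### 4.1 The lower bound

For $a,b$ of weights $\Delta,\Delta'$, the grading of $V$ gives
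$$\deg\bigl(B_x(a,b)-B_0(a,b)\bigr)<\Delta+\Delta'-1.\tag{4.1}$$
By the proof of Lemma 3.1(1), each finite $\nu_N(0)$ is attained by a minor of quasi-primary vectors of $V$. By (4.1), the same minor evaluated at $x$ is a nonzero polynomial of degree $\nu_N(0)$. Its order is at most its degree, so
$$\nu_N(x)\le\nu_N(0)\qquad\text{for all }N.$$
The $d_i(0)$ are the quasi-primary weights of $V$ itself. Lemma 3.2 and Theorem 1.3 now give
$$\chi_V(q)\le\chi_{V_x}(q)\le\chi_F(q).\tag{4.2}$$
This proves assertion (1).

### 4.2 The case of equality

Suppose equality holds in (4.2). Then $F=G_x$ and $d_i(x)=d_i(0)$ for all $i$.

Let $a$ be quasi-primary of weight $\Delta>0$. Let $a_1,\ldots,a_N$ be a basis of the quasi-primary vectors of smaller positive weight. Subtracting constants to put these vectors in $\mathfrak m$ does not change their pairings.

Their Gram determinant $D$ has degree $\nu_N(0)$ and order at least $\nu_N(x)=\nu_N(0)$. So it is a nonzero monomial. The ratios $D_i/D$ of Lemma 3.3 are therefore polynomials. Since $B_0(a,a_j)=0$, (4.1) shows that their degrees are less than $\Delta-d_i(0)$. Lemma 3.3 thus produces
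$$a'\in\mathfrak j^{2\Delta}\cap(a+V_{<\Delta}).$$

Let $a$ run through a basis of quasi-primary vectors, and define a linear map by $g(\mathbf 1)=\mathbf 1$ and $g(\partial^ka)=\partial^ka'$. It is unitriangular, so it is bijective and preserves each $V_{\le d}$. Also $g(V_{\ge d})\subset G_x^d$, and these spaces have the same finite codimension. Hence
$$g(V_{\ge d})=G_x^d,\qquad g(V_d)=G_x^d\cap V_{\le d}.$$

Both filtrations on the right are compatible with all products. So for $u\in V_d$ and $v\in V_e$, the vector $g(u)_{(n)}g(v)$ lies in $g(V_{d+e-n-1})$. Its component of weight $d+e-n-1$ is $u_{(n)}v$, so it equals $g(u_{(n)}v)$.

Thus $g$ is the required automorphism. The converse is clear, and assertion (2) is proved.

### 4.3 The upper bound

By Lemma 2.1, it suffices to bound $\chi_A$. Let $a^i$ be the strong generators and put $u^i=a^i-x(a^i)\mathbf 1$. Then $\operatorname{gr}_AV$ is a cyclic module over the free supercommutative algebra on the variables $u^i_{(-j-1)}$, $j\ge0$.

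For a monomial $\mu$, let $|\mu|$ be its degree when this variable has degree $j+\frac12$. Let $\Delta(\mu)$ be its degree when the variable has degree $j+\Delta_i$.

Order monomials first by $|\mu|$ and then lexicographically. The monomials which are not leading terms of relations form a basis $\mathcal B$ of $\operatorname{gr}_AV$. The set $\mathcal B$ is closed under taking divisors. The corresponding ordered words are linearly independent in $V$, and the word for $\mu$ lies in $V_{\le\Delta(\mu)}$. Therefore
$$\chi_A(q)=\sum_{\mu\in\mathcal B}q^{|\mu|},\qquad \sum_{\mu\in\mathcal B}q^{\Delta(\mu)}\le\chi_V(q).\tag{4.3}$$

Consider the two probability measures $q^{|\mu|}/Z$ and $q^{\Delta(\mu)}/Z'$ on the set of all monomials. Under each, the exponents are independent: geometric for even variables and Bernoulli for odd ones. Since $\Delta_i\ge\frac12$, they can be coupled so that the second random monomial always divides the first.

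As $\mathcal B$ is closed under divisors, its first probability is at most its second. By (4.3),
$$\chi_A(q)\le \frac{Z}{Z'}\,\chi_V(q).$$
The ratio $Z/Z'$ is a product over the generators. Since $\Delta_i\le\lfloor\Delta_i\rfloor+\frac12$, the factors for even and odd generators satisfy, respectively,
$$\prod_{j\ge0}\frac{1-q^{j+\Delta_i}}{1-q^{j+1/2}}\le(1-q^{1/2})^{-\lfloor\Delta_i\rfloor},\qquad \prod_{j\ge0}\frac{1+q^{j+1/2}}{1+q^{j+\Delta_i}}\le2^{\lfloor\Delta_i\rfloor}.$$
This completes the proof of Theorem 1.1. ∎

*Proof of Corollary 1.2.* The preimages of the spaces $U_{\ge d}$ form a degeneration $F$ of $V$, and $\operatorname{gr}_FV$ is a graded subalgebra of $U$. So $\chi_V\le\chi_F\le\chi_U$. Equality gives $V\cong\operatorname{gr}_FV=U$. ∎

The same proof applies to a map into the completion $\prod_dU_d$ which preserves the vacuum and all products.

*Proof of Corollary 1.4.* Theorem 1.1 for $F=G_x$ gives $c_{\rm eff}(V_x)=c_{\rm eff}(V)$. The lower bound follows from (2.3). The upper bound follows from $\chi_{V_x}\le\chi_A$, since $\operatorname{gr}_AV$ has $t_0$ even and $t_1$ odd strong generators. ∎

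## 5 Degenerations of affine $\mathcal W$-superalgebras

### 5.1 The reduction complex

Complete $f$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$. Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading by $\frac12\operatorname{ad}h$, and let $\{u_\alpha\}$ be a homogeneous basis of $\mathfrak n=\mathfrak g_{>0}$.

The complex $(C,Q)$ of [KRW] is the tensor product of $V^k(\mathfrak g)$ with free fields $\varphi_\alpha$, $\varphi^\alpha$ of degrees $-1$, $1$, and free fields $\Phi_\alpha$ of degree $0$ for $u_\alpha\in\mathfrak g_{1/2}$. Put $\Phi_\alpha=0$ for the other indices. The differential is an odd derivation, and
$$Q\varphi_\alpha=u_\alpha+(f|u_\alpha)\pm\Phi_\alpha+\cdots,\qquad Qu=\sum_\alpha\pm{:}[u_\alpha,u]\varphi^\alpha{:}+\cdots.\tag{5.1}$$
The omitted terms are ghost bilinears in the first formula and derivatives of ghosts in the second.

We use the following facts from [KW, Theorem 4.1].

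- The cohomology is $\mathcal W^k=\mathcal W^k(\mathfrak g,f)$, concentrated in degree $0$.
- It is freely generated by cocycles $J^{\{a\}}$ of weight $1+j$, where $a$ runs through bases of the spaces $\mathfrak g^f_{-j}$.
- Let $J^{(b)}$ denote $b$ plus its ghost bilinear correction. Then $J^{\{a\}}-J^{(a)}$ is a normally ordered polynomial in the $\Phi_\alpha$, the $J^{(b)}$ with $b\in\mathfrak g_{-s}$ and $0\le s<j$, and their derivatives.

For the Dynkin grading and $k\ne-h^\vee$, the weight one fields are primary [KW, Theorem 2.1]. Hence the simple quotient $\mathcal W_k(\mathfrak g,f)$ is self-dual.

Regard $\xi\in\mathfrak g_{\bar0}$ as the point $u\mapsto-(\xi|u)$ of $V^k(\mathfrak g)$. Then $E_\xi=\mathfrak g/\mathfrak g^\xi$. For $\xi$ in the Slodowy slice $S_f=f+\mathfrak g^e_{\bar0}$, extend it to a point $x$ of $C$ which vanishes on the free fields.

By (5.1), $xQ$ vanishes on the generators, so $xQ=0$. Thus $x$ induces a point of $\mathcal W^k$, again denoted $\xi$. This is the usual identification $X_{\mathcal W^k}=S_f$, and $f$ corresponds to the vertex.

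### 5.2 Reduction commutes with degeneration

**Proposition 5.1.** *For $\xi\in S_f$,*
$$(\mathcal W^k)_\xi\cong\mathcal S(E')\otimes\mathcal R(V^k(\mathfrak g),\xi),$$
*where $\dim E'=\dim\mathfrak g^f-\dim\mathfrak g^\xi$ in each parity. In particular,*
$$V^k(\mathfrak g)_f\cong\mathcal S(\mathfrak g/\mathfrak g^f)\otimes\mathcal W_k(\mathfrak g,f).\tag{5.2}$$

*Proof.* Since $xQ=0$, the filtrations $A$ and $G=G_x$ of $C$ consist of subcomplexes.

*Step 1: the cotangent complex.* Let $P=T_x^*=P^{-1}\oplus P^0\oplus P^1$. Its Poisson form is $Q$-invariant, with kernel $K=\mathfrak g^\xi\subset P^0$. Put $E=P/K$.

The map $\operatorname{ad}\xi$ is injective on $\mathfrak n$, because $\operatorname{ad}f$ is and $\xi-f\in\mathfrak g_{\ge0}$. By (5.1), $H^1(P)=H^1(E)=0$. Duality gives $H^{-1}(E)=0$. Consequently $P=K\oplus\tilde E$ for a subcomplex $\tilde E\cong E$. Counting dimensions in each parity gives $\dim H^0(P)=\dim\mathfrak g^f$, so $E'=H^0(E)$ has the stated dimension.

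Consider the map $P^0\to(\mathfrak g^e)^*$ which sends $u$ to $(\cdot|u)$ and kills the $\Phi_\alpha$. It vanishes on $QP^{-1}$. By the triangular form of the $J^{\{a\}}$, it sends the symbols of $J^{\{a\}}-x(J^{\{a\}})\mathbf 1$ to a basis. These symbols are therefore a basis of $H^0(P)$.

*Step 2: the associated graded complexes.* As a complex, $\mathcal S(E)$ is the free supercommutative algebra on $E\otimes\mathbb C[\partial]$, so its cohomology is $\mathcal S(E')$.

Corollary 3.4(1) gives $C_x=\mathcal S(E)\otimes\mathcal R(V^k(\mathfrak g),\xi)$. The differential preserves both factors. It vanishes on the second, which lies in degree $0$. Hence
$$H(C_x)=\mathcal S(E')\otimes\mathcal R(V^k(\mathfrak g),\xi).\tag{5.3}$$
This algebra is self-dual and concentrated in degree $0$.

Similarly, $\operatorname{gr}_AC=\mathcal S(\tilde E)\otimes Z$, where $Z$ is generated by $K$ and lies in degree $0$. It follows that:

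- (a) every ideal of $\operatorname{gr}_AC$ has the form $\mathcal S(\tilde E)\otimes Z'$, and so has cohomology only in degree $0$;
- (b) $H(\operatorname{gr}_AC)$ is strongly generated by $H^0(P)$, so by Step 1 every homogeneous cocycle of $\operatorname{gr}_AC$ is the symbol of a cocycle of $C$.

*Step 3: lifting cocycles.* Let $\hat C$ and $\bar C$ be the completions of $C$ for $A$ and $G$, taken in each cohomological degree. All quotients involved are finite-dimensional, so $\hat C\to\bar C$ is onto.

Its kernel $\mathfrak r$ is closed and stable under $Q$ and under the modes of $C$. Thus $\operatorname{gr}_A\mathfrak r$ is an ideal. By (a) and successive approximation, $H^1(\mathfrak r)=0$. By (b), the cocycles of $C^0$ are dense in those of $\hat C^0$.

Take a class of weight $d$ in $H^0(C_x)$. Since $H^1(C_x)=0$, it lifts to a cocycle of $\bar C$. Since $H^1(\mathfrak r)=0$, this lifts to a cocycle of $\hat C$. Approximating modulo $A^{d+1/2}\subset G^{d+1/2}$ gives a cocycle in $G^dC^0$ whose symbol represents the given class.

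*Step 4: conclusion.* Let $F^d\subset\mathcal W^k$ be the image of the cocycles in $G^dC^0$. Since $H^{-1}(C_x)=0$, any coboundary in $G^dC^0$ is the differential of an element of $G^dC^{-1}$. Indeed, the filtration degree of a primitive can be raised step by step by subtracting coboundaries.

Taking symbols therefore defines an injective homomorphism $\operatorname{gr}_F\mathcal W^k\to H^0(C_x)$. It is onto by Step 3. Theorem 1.3(1) and (5.3) prove the first assertion.

For $\xi=f$ we have $E'=0$, and $(\mathcal W^k)_f\cong\mathcal W_k(\mathfrak g,f)$ by Corollary 3.4(2). This gives (5.2). ∎

*Proof of Theorem 1.5.* The adjoint group acts by automorphisms of $V^k(\mathfrak g)$, so the character of $V^k(\mathfrak g)_\xi$ is constant on $\mathbb O_{f'}$. The inequality follows from Theorem 1.3(2) and (5.2).

Now let $\xi\in\mathbb O_{f'}$ be a point of $V=\mathcal W_k(\mathfrak g,f)$. By Corollary 3.4(2) and Proposition 5.1,
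$$\chi_{V_\xi}=\frac{\sigma_{f'}}{\sigma_f}\,\chi_{\mathcal W_k(\mathfrak g,f')}.$$
Theorem 1.1(3) bounds the ratio. The formula for $c_{\rm eff}$ follows because $\frac{6t}{\pi^2}\log\sigma_\xi(e^{-t})\to\delta(\xi)$. ∎

## 6 Applications to Kazama–Suzuki duality

### 6.1 A necessary condition

If $V$ is a Kazama–Suzuki dual of $U$ in the sense of [AK], then in particular $V\cong\operatorname{Com}(M(1),U\otimes\mathcal F_1)$. That definition does not require the Heisenberg vector or the isomorphism to be homogeneous.

**Corollary 6.1.** *Let $V$ be as in Theorem 1.1, and let it be a Kazama–Suzuki dual of a positively graded $U$. Then*
$$\chi_V(q)\le\chi_U(q)\sum_{n\in\mathbb Z}q^{n^2/2}.$$
*In particular, let $\mathfrak g$ be a simple Lie algebra and $k\neq-h^\vee$. If $\mathcal W_k(\mathfrak g,f)$ is a Kazama–Suzuki dual of some $L_c^{N=2}$, then its associated variety meets only adjoint orbits of dimension at most $\dim\mathbb O_f+2$.*

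*Proof.* Apply Corollary 1.2 to $V\otimes M(1)\to U\otimes\mathcal F_1$, and use the Jacobi triple product identity.

For the second assertion, $c_{\rm eff}(V)\le c_{\rm eff}(L_c^{N=2})\le3$. By Corollary 1.4 and Proposition 5.1, the even integer $\dim\mathbb O_\xi-\dim\mathbb O_f$ is at most $3$ for every $\xi\in X_V$. ∎

### 6.2 Degenerating a Kazama–Suzuki coset

Let $U$ be positively graded. Let $J\in U_1$ be even, with $J_{(0)}$ semisimple and $[J_\lambda J]=\kappa\lambda$, where $\kappa\ne-1$. Let $\operatorname{KS}(U,J)$ be the commutant of $J-\varphi$ in $U\otimes\mathcal F_1$.

**Proposition 6.2.** *Suppose that $U$ and $V=\operatorname{KS}(U,J)$ are strongly finitely generated. Let $x\in X_U$ satisfy $x\circ J_{(0)}=0$, and let $y$ be the restriction of $x\otimes0$ to $V$. Then*
$$V_y\cong\operatorname{KS}(U_x,\bar J),$$
*where $\bar J\in(U_x)_1$ is the symbol of $J-x(J)\mathbf 1$.*

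*Proof.* The hypothesis on $x$ says that $J-x(J)\mathbf 1\in\mathfrak j^2$. Give $U\otimes\mathcal F_1$ the product filtration. The modes $H_{(n)}$ of $H=J-x(J)\mathbf 1-\varphi$ shift it by $-n$.

Let $\pi_0$ be the spectral projection onto $\ker H_{(0)}$. The operator
$$\pi_0\prod_{n\ge1}\sum_{j\ge0}\frac{(-1)^j}{j!\,n^j(\kappa+1)^j}H_{(-n)}^jH_{(n)}^j$$
is a finite sum on each vector. It projects onto $V$ and preserves the filtration. On $U_x\otimes\mathcal F_1$ it induces the analogous projection. Hence $\operatorname{gr}V=\operatorname{KS}(U_x,\bar J)$.

This commutant is $L_1$-stable. The invariant form of $U_x\otimes\mathcal F_1$ is nondegenerate on the charge zero part $M(1)\otimes\operatorname{gr}V$, so $\operatorname{gr}V$ is self-dual. Apply Theorem 1.3(1). ∎

**Example 6.3.** By [AK], the universal $N=2$ algebra $U$ of central charge $-15$ is simple, and $\mathcal W_{-1}(\mathfrak{sl}_4,f_{\rm sub})=\operatorname{KS}(U,J)$ for its current $J$.

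Let $b,c$ be the fermions of $\mathcal F_1$, and let $p,\bar p$ be isotropic currents with $[p_\lambda\bar p]=\lambda$. The standard realization $U\to\mathcal F_1\otimes M(1)^{\otimes2}$ is, with $\alpha^2=3$,
$$E=\sqrt2\,(pb+\alpha\partial b),\qquad F=\sqrt2\,(\bar pc+\alpha\partial c),\qquad J={:}bc{:}+\alpha(p-\bar p),$$
$$T={:}p\bar p{:}+\tfrac12\bigl({:}(\partial b)c{:}-{:}b\,\partial c{:}\bigr)+\tfrac\alpha2\,\partial(p+\bar p).$$

At a point $(p,\bar p)=(s,\bar s)$ with $s\bar s(s+\bar s)\ne0$, this map is onto on cotangent spaces. Shifting $p,\bar p$ by constants is an automorphism of the target. So Corollary 3.4 gives $U_x\cong\mathcal F_1\otimes M(1)^{\otimes2}$.

In the coset of Proposition 6.2, the surviving lattice is generated by the vector ${:}bc{:}+\varphi$ of norm $2$. Hence
$$\mathcal W_{-1}(\mathfrak{sl}_4,f_{\rm sub})_y\cong L_1(\mathfrak{sl}_2)\otimes M(1)^{\otimes2}.$$
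Corollary 1.4 then gives $c_{\rm eff}(\mathcal W_{-1}(\mathfrak{sl}_4,f_{\rm sub}))=3$.

## A Construction of the self-dual degeneration

We prove Proposition 2.2. Write $G=G_x$. By (2.1), $A^m\subset\mathfrak j^m$, so all $\mathfrak j^m$ and $G^d$ have finite codimension.

Put
$$\langle a_1(z_1)\cdots a_n(z_n)\rangle=x\bigl(Y(a_1,z_1)\cdots Y(a_n,z_n)\mathbf 1\bigr).$$
The commutator formula gives
$$\Bigl\langle a(z)\prod_i b_i(z_i)\Bigr\rangle=x(a)\Bigl\langle\prod_i b_i(z_i)\Bigr\rangle+\sum_i\sum_{j\ge0}\pm\frac{\langle\cdots(a_{(j)}b_i)(z_i)\cdots\rangle}{(z-z_i)^{j+1}}.$$
So these series are expansions of polynomials in the $(z_i-z_j)^{-1}$. By locality they are supersymmetric. If $a_i\in\mathfrak j^{m_i}$ with $m_i\ge0$, they are $O(z_i^{-m_i})$ as $z_i\to\infty$.

**Lemma A.1.** *If $a_i\in\mathfrak j^{m_i}$ with $m_i\geq 0$, every homogeneous component of the correlation function has degree at most $-\frac12\sum m_i$. The component of that degree is killed by $\sum_i(z_i^2\partial_{z_i}+m_iz_i)$.*

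*Proof.* For large $M$, all components lie in the finite-dimensional space
$$\Bigl\{P\prod_{i<j}(z_i-z_j)^{-M}\ \Bigm|\ P\text{ a polynomial},\ \deg_{z_i}P\le M(n-1)-m_i\Bigr\}.$$
This space is an $\mathfrak{sl}_2$-module under
$$\sum\partial_{z_i},\qquad\sum\left(z_i\partial_{z_i}+\tfrac{m_i}2\right),\qquad\sum(z_i^2\partial_{z_i}+m_iz_i).$$
Each component is translation invariant, so it is a lowest weight vector. Its weight is therefore at most zero, and it is invariant when its weight is zero. ∎

Consequently, for $a_i\in G^{d_i}$ all components have degree at most $-\sum d_i$.

For $m\ge1$ put $Q_m=\mathfrak j^m/(\mathfrak j^{m+1}+\partial\mathfrak j^{m-1})$. The coefficient of $\lambda^{m-1}$ in $B_x$ induces a bilinear form $(\ ,\ )_m$ on $Q_m$.

**Lemma A.2.** *The form $(\ ,\ )_m$ is nondegenerate.*

*Proof.* We use induction on $m$. Let $a\in\mathfrak j^m$ represent an element of the kernel, and let $\ell(b)$ be the coefficient of $\lambda^{m-1}$ in $B_x(a,b)$. Then $\ell$ vanishes on $\mathfrak j^m+\partial V$.

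Suppose $\ell$ vanishes on $\mathfrak j^{l+1}$, where $1\le l<m$. By induction, its restriction to $\mathfrak j^l$ is $(c,\cdot)_l$ for some $c\in\mathfrak j^l$. Subtracting $(-\partial)^{m-l}c\in\partial\mathfrak j^{m-1}$ from $a$ makes $\ell$ vanish on $\mathfrak j^l$. Descending to $l=1$, we reach $\ell=0$, which means $a\in\mathfrak j^{m+1}$. ∎

For $d>0$, every $v\in G^d$ is congruent modulo $G^{d+1/2}$ to a sum $\sum_{0\le k<d}\partial^ka_k$ with $a_k\in\mathfrak j^{2d-2k}$. The class of this sum depends only on the classes of the $a_k$ in $Q_{2d-2k}$.

The two-point function of $\mathfrak j^m$ with $\mathfrak j^l$ is $O(z^{-\max(m,l)})$. So for $c\in\mathfrak j^l$ with $l=2d-2k$, the coefficient of $z^{-d-l/2}$ in $\langle c(z)v(0)\rangle$ is a nonzero multiple of $(c,a_k)_l$. By Lemma A.2,
$$\operatorname{gr}_GV=\mathbb C\mathbf 1\oplus\bigoplus_{m\ge1}\mathbb C[\partial]\otimes Q_m ,$$
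and every nonzero symbol is detected by such a coefficient. In weight zero one takes $c=\mathbf 1$. Therefore
$$v\in G^d\iff\langle c(z)v(0)\rangle=O(z^{-d-s})\ \text{ for all }s\ge0\text{ and }c\in G^s.\tag{A.1}$$

Let $a\in G^d$, $b\in G^e$ and $c\in G^s$. By Lemma A.1, the coefficient of $z^{-n-1}$ in $\langle c(w)a(z)b(0)\rangle$ is $O(w^{-d-e-s+n+1})$. By (A.1), $a_{(n)}b\in G^{d+e-n-1}$. Thus $G$ is a degeneration. The vacuum correlation functions of $V_x$ are the components of degree $-\sum d_i$ of those above.

It remains to construct $L_1$. Put $Q_0=\mathbb C\mathbf 1$ and define
$$L_1\mathbf 1=0,\qquad L_1\partial^ka=k(k+m-1)\,\partial^{k-1}a\quad(a\in Q_m,\ m\ge1).$$
Then $[L_1,\partial]=2L_0$. Checking on $v=\partial^ka$ shows that for $c\in Q_l$,
$$\langle c(w)(L_1v)(0)\rangle=-(w^2\partial_w+lw)\langle c(w)v(0)\rangle .$$

For $a\in Q_m$ set
$$D(z)=[L_1,Y(a,z)]-(z^2\partial_z+mz)Y(a,z).$$
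The last identity and the invariance in Lemma A.1 show that, for $b\in Q_{m'}$, the coefficients of $D(z)b$ pair trivially with every $c\in Q_l$. Hence $D(z)b=0$. Since $[\partial,D(z)]=\partial_zD(z)$, it follows that $D(z)=0$.

So $V_x$ is a Möbius vertex superalgebra of CFT type, with quasi-primary spaces $Q_m$ and $L_1(V_x)_1=0$. It is simple by Lemma A.2. ∎
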